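\documentclass{article}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\title{A short proof of Brou\'e's perfect isometry conjecture for the double covers of the symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In~\cite{Liv} M. Livesey showed that, for odd $p$, a $p$-block of a double cover of a symmetric or alternating group with abelian defect group is Brou\'e perfectly isometric to its Brauer correspondent. His argument rests on the MN-structures and isometries of O. Brunat and J.-B. Gramain and on a detailed calculation of local spin character values. We give a short proof which treats the sums and the differences of associate characters separately. The sums are handled by an induction on the columns of the character table, and the differences by a symmetry that forces their local values to be multiples of Gauss sums. The same argument covers both families of groups and both signs of the block.
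\end{abstract}

\section{Introduction}

Brou\'e's perfect isometry conjecture~\cite{Bro} predicts that a block with abelian defect group and its Brauer correspondent have matching characters, up to sign, in a strong arithmetic sense. It was proved for symmetric groups by R. Rouquier~\cite{Rou}, following M. Enguehard's comparison of blocks of equal weight~\cite{Eng}, and for alternating groups by P. Fong and M. Harris~\cite{FH}.

For the double covers $\tilde S_n$ and $\tilde A_n$, O. Brunat and J.-B. Gramain~\cite{BG1} extended Enguehard's method through their theory of MN-structures. M. Livesey~\cite{Liv} then constructed such a structure on the normaliser of a defect group and deduced the conjecture. Brunat and Gramain~\cite[\S4]{BG2} later observed that interchanging two associate characters is a perfect isometry. This gave Livesey's isometry a simpler form, but their argument takes his theorem as its starting point. The corresponding derived equivalences are now also known, by the much deeper work of A. Kleshchev and M. Livesey~\cite{KL} combined with that of M. Ebert, A. Lauda and L. Vera~\cite{ELV} or of J. Brundan and A. Kleshchev~\cite{BK}.

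The purpose of this paper is to give a short, direct proof of Livesey's theorem.

\begin{thm}\label{thm:main}
For every odd prime $p$ and every $n\geq1$, each $p$-block of $\tilde S_n$ or $\tilde A_n$ whose defect groups are abelian is Brou\'e perfectly isometric to its Brauer correspondent.
\end{thm}

The blocks that are not spin blocks belong to $S_n$ or $A_n$, and for these we quote~\cite{Rou,FH}. For spin blocks we assume the classical character and block theory recalled in \S\ref{sec:double}, and no result of~\cite{Liv,BG1,BG2}. Three things shorten the proof.
\begin{enumerate}
\item We replace a pair of associate characters by its sum, divided by $\sqrt2$, and its difference. The normalised sums multiply and induce with no case distinctions, and only they need a Murnaghan--Nakayama rule. In particular, we never have to decide which associate is which.
\item A signed bijection of normalised sums is perfect once it respects the lattice spanned by the $p$-singular columns of the character table. This two-paragraph lemma takes the place of MN-structures.
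\item We apply Clifford theory to the defect group itself, so only linear characters of it have to be extended. What we need about the local differences then follows from one conjugation.
\end{enumerate}

Several ingredients come from earlier work. The induction by removal of cycles is Enguehard's, and the lattice criterion is a variant of Brou\'e's characterisation of perfect isometries by class functions~\cite[\S4]{Bro}. The labels of the local characters are those of G. Michler and J. Olsson~\cite{MiO}, and the way we split off a Clifford algebra is modelled on the Sergeev--Yamaguchi isomorphism~\cite{Yam}. Difference characters go back to Schur. They are used in~\cite{Liv} to pass to $\tilde A_n$, where Gauss sums also appear, and in the observation from~\cite{BG2} mentioned above. Our isometry has the same shape as the one in~\cite{Liv,BG2}.

The paper is arranged as follows. In \S\ref{sec:prelim} we set up normalised characters and prove the lattice criterion. The combinatorics is in \S\ref{sec:comb} and the classical facts about double covers are in \S\ref{sec:double}. We find the normalised characters of the local group in \S\ref{sec:local}, study their differences in \S\ref{sec:values} and derive their Murnaghan--Nakayama rule in \S\ref{sec:MN}. Theorem~\ref{thm:main} is proved in \S\ref{sec:main}.

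\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is an odd prime and $m=(p-1)/2$. Let $\R$ be the valuation ring of a sufficiently large finite extension $K$ of $\mathbb Q_p$. Character values lie in a cyclotomic field, which we regard as a subfield of both $\mathbb C$ and $K$. Note that $\sqrt2$ is a unit of $\R$. We identify a block with its set of irreducible characters, and write ${}^gx=gxg^{-1}$.

\subsection{Perfect isometries}

\begin{defi}
Let $G$ and $H$ be finite groups. A function $\mu:G\times H\to K$ is \emph{perfect} if, whenever $\mu(x,y)\neq0$,
\begin{enumerate}
\item $\mu(x,y)\in|C_G(x)|\R\cap|C_H(y)|\R$, and
\item $x$ and $y$ are both $p$-regular or both $p$-singular.
\end{enumerate}
Let $B$ and $b$ be unions of blocks of $G$ and $H$. A bijective isometry $I:\mathbb ZB\to\mathbb Zb$ is a \emph{Brou\'e perfect isometry} if $\hat I(x,y)=\sum_{\chi\in B}\chi(x)I(\chi)(y)$ is perfect.
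\end{defi}

The customary complex conjugation of $\chi(x)$ only replaces $x$ by $x^{-1}$, so we omit it. Perfect functions form an $\R$-module. We use the basic fact that the identity map of $\mathbb ZB$ is a Brou\'e perfect isometry~\cite{Bro}.

\subsection{Normalised characters and differences}

Let $G$ be a finite group with a central involution $z$ and a parity homomorphism $g\mapsto|g|\in\mathbb Z/2$ such that $|z|=0$. Write $G^+$ for the subgroup of even elements and put $\epsilon(g)=(-1)^{|g|}$. A character $\chi$ is \emph{spin} if $\chi(z)=-\chi(1)$. To each orbit $\{\chi,\epsilon\chi\}$ of irreducible spin characters we attach a \emph{type} in $\mathbb Z/2$, a \emph{normalised character} $\phi$ and, up to sign, a \emph{difference} $\delta$.
\begin{itemize}
\item If $\chi\neq\epsilon\chi$, the type is $1$, $\phi=(\chi+\epsilon\chi)/\sqrt2$ and $\delta=\chi-\epsilon\chi$. In this case $\chi$ stays irreducible on $G^+$.
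\item If $\chi=\epsilon\chi$, the type is $0$ and $\phi=\chi$. When $G\neq G^+$, the restriction of $\chi$ to $G^+$ is a sum of two irreducible characters, and $\delta$ is their difference, extended to $G$ by zero. When $G=G^+$ we put $\delta=\chi$.
\end{itemize}
The set $\Phi(G)$ of normalised characters is orthonormal, and its members vanish on odd elements.

We recall some standard facts about superalgebras (see~\cite[Chapter~12]{Kle}). The superalgebra $\mathcal A(G)=\mathbb CG/(z+1)$ is a direct sum of simple superalgebras $S$, one for each orbit. Here $S$ is a matrix algebra in type $0$, and a sum of two matrix algebras in type $1$. In both cases
\begin{equation}\label{eq:trace}
\phi(g)=\operatorname{tr}(g\mid S)/\sqrt{\dim S},
\end{equation}
with $g$ acting by left multiplication. A \emph{supertrace} on $S$ is a linear form $f$ with $f(ab)=(-1)^{|a||b|}f(ba)$ for homogeneous $a,b$. The supertraces on $S$ form a one-dimensional space, spanned by the linear extension of $\delta$. In particular
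\begin{equation}\label{eq:conj}
\delta({}^ga)=(-1)^{|g|(|a|+1)}\delta(a)\qquad\text{for $g\in G$ and homogeneous $a\in\mathcal A(G)$.}
\end{equation}

\begin{lem}\label{lem:product}
Suppose that $G=G_1G_2$, that $G_1\cap G_2=\langle z\rangle$, and that $x_1x_2=z^{|x_1||x_2|}x_2x_1$ for $x_i\in G_i$. Put $(\phi_1\cdot\phi_2)(x_1x_2)=\phi_1(x_1)\phi_2(x_2)$. Then $(\phi_1,\phi_2)\mapsto\phi_1\cdot\phi_2$ is a bijection $\Phi(G_1)\times\Phi(G_2)\to\Phi(G)$ under which types add. The difference of $\phi_1\cdot\phi_2$ is a scalar multiple of $x_1x_2\mapsto\delta_1(x_1)\delta_2(x_2)$.
\end{lem}

\begin{proof}
The superalgebra $\mathcal A(G)$ is the graded tensor product of $\mathcal A(G_1)$ and $\mathcal A(G_2)$. A graded tensor product of simple superalgebras is simple, and its type is the sum of their types. The right side of~\eqref{eq:trace} is multiplicative, and the tensor product of two supertraces is a supertrace.
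\end{proof}

\begin{lem}\label{lem:clifford}
Let $A\leq G^+$ be an abelian normal subgroup of $G$. Let $\psi\in\Irr(A)$ have stabiliser $T$ and idempotent $1_\psi\in\mathbb CA$. Induction is a type-preserving bijection from the members of $\Phi(T)$ lying over $\psi$ to the members of $\Phi(G)$ lying over $\psi$. If $\delta_T$ and $\delta$ are the differences of corresponding members, then the function $h\mapsto\delta(1_\psi h)$ on $T$ is a scalar multiple of $\delta_T$ and takes values in $\R$.
\end{lem}

\begin{proof}
The Clifford correspondence~\cite[Theorem~6.11]{Isa} commutes with multiplication by $\epsilon$, which gives the first statement. It sends a summand $S$ of $\mathcal A(G)$ to the summand $1_\psi S1_\psi$ of $\mathcal A(T)1_\psi$, and a supertrace restricts to a supertrace. Finally, $\delta(1_\psi h)$ is an integer combination of traces of $h$ on $\psi$-eigenspaces of $A$.
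\end{proof}

\subsection{A criterion for perfection}

Let $B$ be a union of spin blocks of $G$ with $\epsilon B=B$, and let $\Phi(B)$ be the set of its normalised characters. Give the $K$-span $V(B)$ of $\Phi(B)$ the symmetric bilinear form for which $\Phi(B)$ is orthonormal. The \emph{column} of $x\in G$ is
\[
[x]=\sum_{\phi\in\Phi(B)}\phi(x)\phi\in V(B),\qquad\text{so that }\langle[x],f\rangle=f(x)\text{ for }f\in V(B).
\]
Let $\Lambda(B)$ be the $\R$-span of all the columns. Let $\Lambda_\reg(B)$ and $\Lambda_\sing(B)$ be the $\R$-spans of the columns of $p$-regular and of $p$-singular elements respectively.

\begin{lem}\label{lem:criterion}
Let $(H,b)$ be a second such pair, and let $J:V(B)\to V(b)$ be a linear map that sends $\Phi(B)$ bijectively to $\Phi(b)$ up to signs. Suppose that $J\Lambda_\sing(B)=\Lambda_\sing(b)$. Then $J\Lambda(B)=\Lambda(b)$, and the function $\hat J(x,y)=\sum_{\phi\in\Phi(B)}\phi(x)(J\phi)(y)$ is perfect.
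\end{lem}

\begin{proof}
The function $(x,x')\mapsto[x](x')$ on $G\times G$ is perfect, because it equals $\sum_{\chi\in B}\chi(x)\chi(x')$ for even $x$ and vanishes for odd $x$. We claim that
\[
\Lambda_\reg(B)=\{f\in\R\Phi(B)\mid f\perp\Lambda_\sing(B)\}.
\]
The inclusion $\subseteq$ follows from what we have just said. Conversely, suppose that $f\in\R\Phi(B)$ vanishes on $p$-singular elements. Let $x$ be $p$-regular and let $Q$ be a Sylow $p$-subgroup of $C_G(x)$. The function $v\mapsto f(xv)$ is an $\R$-combination of characters of $Q$ that vanishes for $v\neq1$. Its inner product with the trivial character shows that $f(x)\in|Q|\R$. Hence
\[
f=\sum_x\frac{f(x^{-1})}{|C_G(x)|}\,[x]\in\Lambda_\reg(B),
\]
where $x$ runs over representatives of the $p$-regular classes. This proves the claim.

It follows that $J\Lambda_\reg(B)=\Lambda_\reg(b)$, and so $J\Lambda(B)=\Lambda(b)$. Moreover $J[x]$ is an $\R$-combination of columns $[y']$, with $y'$ being $p$-regular exactly when $x$ is. Since $(y',y)\mapsto[y'](y)$ is perfect, $\hat J(x,y)=(J[x])(y)$ lies in $|C_H(y)|\R$ and satisfies the second condition of perfection. By symmetry, $\hat J(x,y)=(J^{-1}[y])(x)$ lies in $|C_G(x)|\R$.
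\end{proof}

\section{Combinatorics of partitions}\label{sec:comb}

A \emph{runner} is a copy of $\mathbb Z$ with beads in some positions, including all sufficiently low positions and no sufficiently high ones. It determines the partition whose parts count the gaps below each bead. Removing a $q$-hook means moving a bead $q$ places down into a gap, and the leg length $L$ is the number of beads jumped. For a partition $\nu$ put $\partial_q\nu=\sum(-1)^L\nu'$, a formal sum over all removals $\nu\to\nu'$ of a $q$-hook.

For a strict partition $\lambda$ with $l(\lambda)$ parts put $\type(\lambda)=|\lambda|-l(\lambda)\bmod2$. For odd $k$, a \emph{$k$-bar} is removed from $\lambda$ by one of the following moves, each of which has a coefficient.
\begin{enumerate}
\item[(a)] Replace a part $a>k$ by $a-k$, provided that $a-k$ is not a part. The coefficient is $(-1)^e\sqrt2$, where $e$ counts the parts strictly between $a-k$ and $a$.
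\item[(b)] Delete a part equal to $k$. The coefficient is $(-1)^e$, where $e$ counts the smaller parts.
\item[(c)] Delete two parts $a>b$ with $a+b=k$. The coefficient is $(-1)^{b+e}\sqrt2$, where $e$ counts the parts strictly between $b$ and $a$.
\end{enumerate}
Let $d_k\lambda$ be the formal sum of the resulting partitions with these coefficients. Expressions indexed by partitions are always extended linearly to formal sums.

Removing $p$-bars from $\lambda$ for as long as possible leaves its \emph{$p$-bar core}, which has no part divisible by $p$. Fix a $p$-bar core $\gamma$ and let $\mathcal D_t$ be the set of strict partitions of $|\gamma|+pt$ with core $\gamma$. The \emph{quotient} $(\lambda^0,\dots,\lambda^m)$ of $\lambda$ is defined as follows. The parts of $\lambda^0$ are the integers $a/p$ for the parts $a$ of $\lambda$ divisible by $p$. For $1\leq j\leq m$, the partition $\lambda^j$ is that of the runner $j+p\mathbb Z$, which has a bead at $a>0$ when $a$ is a part of $\lambda$, and a bead at $-b<0$ when $b$ is not a part. Taking quotients is a bijection from $\mathcal D_t$ to the set $\Delta_t$ of $(m+1)$-tuples of partitions of total size $t$ with strict first entry, and removing a $pq$-bar does not change the core~\cite[\S4]{Ols}.

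The signs in the next lemma are essentially those of A. Morris and J. Olsson~\cite{MO}. We include a proof to fix conventions.

\begin{lem}\label{lem:quotient}
For $\lambda\in\mathcal D_t$ we have $\type(\lambda)\equiv\type(\gamma)+\type(\lambda^0)+t-|\lambda^0|\pmod2$. Furthermore, there are signs $\sg(\lambda)$ such that, writing $W(\lambda^0,\dots,\lambda^m)=\sg(\lambda)\lambda$, we have for all odd $q$
\[
d_{pq}W(\lambda^0,\dots,\lambda^m)=W(d_q\lambda^0,\lambda^1,\dots,\lambda^m)+\sqrt2\sum_{j=1}^mW(\lambda^0,\dots,\partial_q\lambda^j,\dots,\lambda^m).
\]
\end{lem}

\begin{proof}
Removing a $p$-bar changes the number of parts prime to $p$ by $0$ or $2$. So $l(\lambda)\equiv l(\gamma)+l(\lambda^0)\pmod 2$, which gives the first statement.

Identify $\lambda$ with $v_{\lambda_1}\wedge v_{\lambda_2}\wedge\cdots$ in the exterior algebra on symbols $v_1,v_2,\dots$. The three moves, with their signs, can be performed on a wedge product written in any order. In (a), replace $v_a$ by $v_{a-k}$. In (b), bring $v_k$ to the right end and delete it. In (c), bring the two factors together as $v_a\wedge v_b$ and replace this by $(-1)^b$. As $a+b$ is odd, this last rule is also valid when $a<b$.

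Define $\sg(\lambda)$ by $\sg(\lambda)\lambda=W_1\wedge\dots\wedge W_m\wedge W_0$. Here $W_0$ is the product of the $v_a$ for the parts $a$ divisible by $p$, in decreasing order. For $j\geq1$, the product $W_j$ consists of the $v_a$ for the parts $a\equiv j\pmod p$, in decreasing order, followed by the $(-1)^{p-j}v_b$ for the parts $b\equiv-j\pmod p$, in increasing order. Thus $W_j$ lists the positive beads and the negative gaps of runner $j$ from highest to lowest.

The removal of a $pq$-bar affects just one $W_j$. The removals affecting $W_0$ are the removals of $q$-bars from $\lambda^0$, with the same coefficients, since $p$ is odd. Those affecting $W_j$ with $j\geq1$ are of kind (a) or (c), and are exactly the moves of a bead $q$ places down runner $j$. We check that such a move has sign $(-1)^L$.

If both positions are positive, the new factor passes $L$ others to reach its place. If both are negative, it passes one factor for each intervening gap, and there are $q-1-L\equiv L\pmod2$ of these. Suppose finally that the bead moves from $a>0$ to $-b<0$, jumping $e$ positive beads and $e'$ negative gaps. Write $b=pi+(p-j)$. There are $i$ negative positions in between, so $L=e+i-e'$. The sign of the move is $(-1)^{e+e'+b+(p-j)}=(-1)^{e+e'+i}=(-1)^L$.
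\end{proof}

\section{Double covers of symmetric and alternating groups}\label{sec:double}

The group $\tilde S_n$ is generated by a central involution $z$ and odd elements $s_1,\dots,s_{n-1}$, subject to
\[
s_js_{j+1}s_j=s_{j+1}s_js_{j+1},\qquad s_js_k=zs_ks_j\quad(|j-k|>1),
\]
and either $s_j^2=1$ for all $j$ or $s_j^2=z$ for all $j$. Everything below holds for both choices. The even subgroup is $\tilde A_n$. Cycles and supports of elements refer to their images in $S_n$. We constantly use the rule
\begin{equation}\label{eq:disjoint}
xy=z^{|x||y|}yx\qquad\text{if $x$ and $y$ have disjoint supports.}
\end{equation}

Let $\mathcal C_n$ be the complex Clifford algebra on odd, anticommuting generators $e_1,\dots,e_n$ of square $1$. It is a simple superalgebra of dimension $2^n$ and type $n\bmod2$. The trace of left multiplication by $x$ is $2^n\ct(x)$, where $\ct(x)$ is the constant term of $x$. The group $\tilde S_n$ embeds in $\mathcal C_n^\times$ by
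\begin{equation}\label{eq:embed}
z\mapsto-1,\qquad s_j\mapsto\iota(e_j-e_{j+1})/\sqrt2,
\end{equation}
with $\iota=1$ or $\iota=\sqrt{-1}$ according to the cover. For odd $k$, expanding $s_1\cdots s_{k-1}$ shows that the two lifts of a $k$-cycle have constant terms $\pm2^{(1-k)/2}$. We call the lift with the plus sign \emph{positive}; it is the one on which the basic spin character is positive. Conjugation preserves positivity.

\begin{thm}[Schur~\cite{Sch}, Morris~\cite{Mor}; see {\cite[Chapters~8 and~10]{HH}}]\label{thm:schur}
The members $\phi_\lambda$ of $\Phi(\tilde S_n)$ are labelled by the strict partitions $\lambda$ of $n$, and $\phi_\lambda$ has type $\type(\lambda)$. Let $\delta_\lambda$ be its difference.
\begin{enumerate}
\item If $\phi_\lambda(x)\neq0$, then all cycles of $x$ have odd length.
\item If $\delta_\lambda(x)\neq0$, then $x$ has cycle type $\lambda$, and $\delta_\lambda(x)^2$ is $\pm\prod_i\lambda_i$ or $\pm2\prod_i\lambda_i$.
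\item (Morris's rule.) If $k$ is odd and $c$ is the positive lift of a $k$-cycle on the last $k$ points, then $\phi_\lambda(xc)=\phi_{d_k\lambda}(x)$ for all $x\in\tilde S_{n-k}$.
\end{enumerate}
\end{thm}

In the usual form of Morris's rule a term carries a factor $2$ when the type changes from $0$ to $1$, and a factor $1$ otherwise. Normalising turns this into a factor $\sqrt2$ whenever the type changes, that is, in the moves (a) and (c).

Put $r=|\gamma|$ and $G_t=\tilde S_{r+pt}$. Let $B_t$ be the set of irreducible spin characters of $G_t$ labelled by $\mathcal D_t$. Let $P_t$ be a Sylow $p$-subgroup of the copy of $\tilde S_{pt}$ on the last $pt$ points, and put $N_t=N_{G_t}(P_t)$. Let $b_t$ be the set of irreducible characters of $N_t$ whose restrictions to $G_0=\tilde S_r$ involve a member of $B_0$. Write $B_t^+$ and $b_t^+$ for the sets of irreducible constituents of the restrictions of members of $B_t$ and $b_t$ to $G_t^+$ and $N_t^+$.

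\begin{thm}[{\cite[Theorem~1.1]{Hum}, \cite[Theorems~A, B, Corollary~26]{Cab}, \cite[Proposition~3.16]{Kes}}]\label{thm:blocks}
The members of $B_0$ have defect zero. For $t>0$, the sets $B_t$ and $B_t^+$ are blocks of $G_t$ and $G_t^+$ with defect group $P_t$, and their Brauer correspondents are $b_t$ and $b_t^+$. Every spin block of positive defect of a group $\tilde S_n$ or $\tilde A_n$ arises in this way for some $\gamma$ and $t$.
\end{thm}

\section{The group \texorpdfstring{$N_t$}{N} and its characters}\label{sec:local}

From now on $0<w<p$ and $0\leq t\leq w$.

\subsection{The structure of \texorpdfstring{$N_t$}{N}}

Arrange the last $pw$ points of $G_w$ in $w$ consecutive \emph{rows}, each identified with $\mathbb F_p$. Thus $G_t$ acts on the first $r$ points and the first $t$ rows. Let $C_p$ and $C_{p-1}$ act on a row by translations and by multiplications. Denote by $M_t\geq H_t\geq T_t$ the preimages in $G_t$ of
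\[
(C_p\rtimes C_{p-1})\wr S_t\ \geq\ C_{p-1}\wr S_t\ \geq\ S_t.
\]
We take $P_t$ to be the lift of $C_p^t$ of odd order. Then
\[
N_t=\tilde S_rM_t,\qquad M_t=P_t\rtimes H_t,
\]
and $H_t$ is a $p'$-group. For a set $X$ of rows, $M_X$ and $H_X$ denote the subgroups of $M_w$ and $H_w$ supported on $X$. We write $\bar y\in S_t$ for the permutation of the rows induced by $y\in M_t$.

Let $\sigma_j\in T_w$ lift the interchange of rows $j$ and $j+1$. These elements are odd, and they have a common square because they are conjugate up to $z$. Multiplying $\sigma_2,\sigma_3,\dots$ in turn by $z$ where necessary, we may assume that they satisfy the braid relations. By~\eqref{eq:disjoint}, $T_t$ is then one of the two groups $\tilde S_t$, with standard generators $\sigma_j$ and its usual parity. Positivity and the functions $\phi_\mu$ on $T_t$ refer to this identification.

Let $a_1$ lift multiplication by a primitive root on the first row, and put $a_{j+1}=z\sigma_ja_j\sigma_j^{-1}$. The $a_j$ are odd, $a_j^{p-1}\in\langle z\rangle$ is independent of $j$, and
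\[
a_ja_k=za_ka_j\quad(k\neq j),\qquad\sigma_ja_k=za_k\sigma_j\quad(k\neq j,j+1).
\]
All these relations together lift a presentation of $C_{p-1}\wr S_t$, so they give a presentation of $H_t$. Let $\pm\omega_1,\dots,\pm\omega_m$ be the $(p-1)$th roots of the image of $a_1^{p-1}$ under $z\mapsto-1$. Conjugation by $e_j-e_{j+1}$ sends $e_j$ to $-e_{j+1}$. Hence for $1\leq i\leq m$ there is a parity-preserving homomorphism
\[
\rho_i:H_t\to\mathcal C_t^\times,\qquad a_j\mapsto\omega_ie_j,
\]
which extends the embedding~\eqref{eq:embed} of $T_t$.

\subsection{The characters of \texorpdfstring{$N_t$}{N}}

Fix a non-trivial character $\eta$ of $C_p$. For $k\leq t$, let $\eta_k$ be the character of $P_t$ that is $\eta$ on each of the first $k$ rows and trivial on the rest. For a strict partition $\mu$ of $t$ and a partition $\nu$ of $t$ define
\begin{align*}
\alpha^\circ_\mu(vh)&=\eta_t(v)\phi_\mu(h)&&(v\in P_t,\ h\in T_t),\\
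\beta_{i,\nu}(vh)&=2^{t/2}\ct(\rho_i(h))\,\chi^\nu(\bar h)&&(v\in P_t,\ h\in H_t),
\end{align*}
where $\chi^\nu$ is the irreducible character of $S_t$ labelled by $\nu$. Let $\alpha_\mu$ be the class function of $M_t$ induced from $\alpha^\circ_\mu$.

Suppose that $t=t_0+\dots+t_m$ and that $f_i$ is a spin class function on $M_{t_i}$ vanishing on odd elements. Conjugation in $M_t$ transports $f_i$ to $M_X$ for any set $X$ of $t_i$ rows. By~\eqref{eq:disjoint}, the result does not depend on the conjugating element. For $y\in M_t$ put
\begin{equation}\label{eq:circ}
(f_0\circ\dots\circ f_m)(y)=\sum_{(X_0,\dots,X_m)}f_0(y_0)\cdots f_m(y_m).
\end{equation}
The sum is over the ordered decompositions of the set of rows into $\bar y$-stable sets with $|X_i|=t_i$, and $y=y_0\cdots y_m$ with $y_i\in M_{X_i}$. This is the function induced from $f_0\cdots f_m$ on any one of the subgroups $M_{X_0}\cdots M_{X_m}$. For $(\lambda^0,\dots,\lambda^m)\in\Delta_t$ we now define a function on $N_t=\tilde S_rM_t$ by
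\[
\theta(\lambda^0,\dots,\lambda^m)=\phi_\gamma\cdot(\alpha_{\lambda^0}\circ\beta_{1,\lambda^1}\circ\dots\circ\beta_{m,\lambda^m}).
\]

\begin{thm}\label{thm:local}
The map $\theta$ is a bijection $\Delta_t\to\Phi(b_t)$. If $k=|\lambda^0|$, then $\theta(\lambda^0,\dots,\lambda^m)$ has type $\type(\gamma)+\type(\lambda^0)+t-k$ and lies over $\eta_k$. Its Clifford correspondent over $\eta_k$ has the form
\begin{equation}\label{eq:corr}
vh\mapsto\eta_k(v)\,(\phi_\gamma\cdot\phi_{\lambda^0}\cdot\beta)(h)\qquad(v\in P_t,\ h\in\tilde S_rT_kH_X),
\end{equation}
where $X$ is the set of the last $t-k$ rows and $\beta\in\Phi(H_X)$.
\end{thm}

\begin{proof}
We first find $\Phi(H_t)$. The subgroup $A=\langle z,a_1^2,\dots,a_t^2\rangle$ is even, abelian and normal, and $H_t$ permutes the $a_j^2$ as it permutes the rows. The $m^t$ irreducible spin characters of $A$ are given by $a_j^2\mapsto\omega_{i_j}^2$, for arbitrary $i_1,\dots,i_t\in\{1,\dots,m\}$.

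Suppose that all $i_j$ equal $i$. The corresponding quotient of $\mathcal A(H_t)$ has dimension $[H_t:A]=2^tt!$. The map $h\mapsto\rho_i(h)\otimes\bar h$ sends this quotient onto $\mathcal C_t\otimes\mathbb CS_t$, because the image contains every $e_j\otimes1$ and therefore every $1\otimes\bar\sigma_j$. By dimension, it is an isomorphism of superalgebras, where $\mathbb CS_t$ is purely even. By~\eqref{eq:trace}, the normalised characters over this character of $A$ are the $\beta_{i,\nu}$ with $\nu\vdash t$, and they have type $t\bmod 2$.

In general the stabiliser is $H_{X_1}\cdots H_{X_m}$, where $X_i=\{j\mid i_j=i\}$, and the orbit is determined by the sizes of the $X_i$. Lemmas~\ref{lem:product} and~\ref{lem:clifford} show that the members of $\Phi(H_t)$ are the functions $\beta_{1,\lambda^1}\circ\dots\circ\beta_{m,\lambda^m}$ with $\sum_{i\geq1}|\lambda^i|=t$, each occurring once and having type $t\bmod 2$.

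Now $\eta_0,\dots,\eta_t$ represent the orbits of $N_t$ on $\Irr(P_t)$. The stabiliser of $\eta_k$ is $P_t\rtimes\tilde S_rT_kH_X$, and $\eta_k$ extends to it, trivially on the complement. By Lemma~\ref{lem:product}, the normalised characters of the stabiliser over $\eta_k$ and $B_0$ are exactly the functions~\eqref{eq:corr}. Inducing~\eqref{eq:corr} first to $\tilde S_rM_kM_X$ and then to $N_t$ gives $\phi_\gamma\cdot(\alpha_{\lambda^0}\circ\beta)$. Lemma~\ref{lem:clifford} completes the proof.
\end{proof}

\section{Results on character values}\label{sec:values}

The following lemma is all that we need to know about the local differences. We write $N=N_w$ and $P=P_w$.

\begin{lem}\label{lem:gauss}
Let $\delta$ be the difference of $\theta(\lambda^0,\dots,\lambda^m)\in\Phi(b_w)$ and put $l=l(\lambda^0)$. If $y\in N$ and $\delta(y)\neq0$, then $\delta(y)\in(\sqrt p)^l\R$ and $|C_N(y)|_p=p^l$, and $y$ is $p$-regular if and only if $l=0$.
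\end{lem}

\begin{proof}
Write $y=vh$ with $v\in P$ and $h\in\tilde S_rH_w$. For $\psi\in\Irr(P)$ put $F(\psi)=\delta(1_\psi h)$. Then
\[
\delta(y)=\sum_\psi\psi(v)F(\psi).
\]
Since $F(\psi)=\delta(1_\psi h1_\psi)$, only the $\psi$ fixed by $h$ contribute.

If $Y$ is a cycle of $h$ on the set of rows, then $h^{|Y|}$ multiplies the rows in $Y$ by a scalar. Let $Y_1,\dots,Y_e$ be the cycles for which this scalar is $1$. Then $|C_P(h)|=p^e$, and the $h$-fixed characters of $P$ are the products $\psi_1^{k_1}\cdots\psi_e^{k_e}$ with $k_i\in\mathbb F_p$, where $\psi_i$ is a non-trivial $h$-fixed character supported on $Y_i$.

Fix $i$, put $q=|Y_i|$, and let $a=a_j$ for some row $j\in Y_i$. Consider
\[
g=a\cdot{}^ha\cdots{}^{h^{q-1}}a,
\]
a product of $q$ odd elements with disjoint supports. As $h^q$ and $a$ also have disjoint supports, ${}^{h^q}a=z^{q|h|}a$ by~\eqref{eq:disjoint}. Moving this factor past the other $q-1$ gives ${}^hg=z^{q|h|+q-1}g$, and so ${}^gh=z^{q|h|+q-1}h$. Applying~\eqref{eq:conj} to $g$ and $1_\psi h$ we obtain
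\[
(-1)^{q|h|+q-1}F({}^g\psi)=(-1)^{q(|h|+1)}F(\psi),\qquad\text{that is,}\qquad F({}^g\psi)=-F(\psi).
\]
But $g$ multiplies $k_i$ by a primitive root and fixes the other exponents. Hence $F$ depends on each $k_i$ through the Legendre symbol $\bigl(\frac{k_i}p\bigr)$, which is $0$ for $k_i=0$. With $\psi_*=\psi_1\cdots\psi_e$ this gives
\[
\delta(y)=F(\psi_*)\prod_{i=1}^e\ \sum_{k\in\mathbb F_p}\Bigl(\frac kp\Bigr)\psi_i(v)^k.
\]
As $\delta(y)\neq0$, we have $F(\psi_*)\neq0$ and $\psi_i(v)\neq1$ for all $i$. Each inner sum is then a quadratic Gauss sum, with square $\pm p$. Since $F(\psi_*)\in\R$ by Lemma~\ref{lem:clifford}, we get $\delta(y)\in(\sqrt p)^e\R$.

Because $F(\psi_*)\neq0$, our character lies over $\psi_*$. Conjugating by an element of $H_w$, which changes $\delta$ by at most a sign, we may assume that $\psi_*=\eta_{|\lambda^0|}$. Now apply Lemmas~\ref{lem:clifford} and~\ref{lem:product} to~\eqref{eq:corr}, and use Theorem~\ref{thm:schur}(2). We find that $h$ has cycle type $\gamma$ on the first $r$ points, and cycle type $\lambda^0$ on the set of rows $Y_1\cup\dots\cup Y_e$. Therefore $e=l$.

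The parts of $\gamma$ are distinct and prime to $p$, and $H_w$ is a $p'$-group. So the centraliser of $h$ in $\tilde S_rH_w\cong N/P$ is a $p'$-group, and $|C_N(y)|_p=|C_P(y)|=|C_P(h)|=p^l$. If $l=0$, this makes $y$ $p$-regular. If $l>0$, then $\psi_1$ extends to a linear character of $P\rtimes\langle h\rangle$ that is trivial on $h$. Its value $\psi_1(v)$ at $y$ has order $p$, so $y$ is $p$-singular.
\end{proof}

\section{Murnaghan--Nakayama rules}\label{sec:MN}

Let $q\leq t$ be odd. Let $\tau$ be the positive lift in $T_t$ of the cycle $(t-q+1,\dots,t)$, and let $u\in P_t$ be translation by $1$ on row $t$. Then $c=u\tau\in M_t$ is a lift of a $pq$-cycle on the last $pq$ points. It is even, so it commutes with $G_{t-q}$. For a class function $f$ on $G_t$, $N_t$ or $M_t$, define
\[
(D_qf)(x)=f(xc)
\]
for $x$ in $G_{t-q}$, $N_{t-q}$ or $M_{t-q}$ respectively. We put $D_q=0$ if $q>t$. Morris's rule says that
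\begin{equation}\label{eq:globalMN}
D_q\phi_\lambda=\pm\phi_{d_{pq}\lambda}\qquad(\lambda\in\mathcal D_t).
\end{equation}
The sign records whether $c$ is positive in $G_t$. It does not depend on $\lambda$, and we shall not need its value.

\begin{thm}\label{thm:MN}
For $(\lambda^0,\dots,\lambda^m)\in\Delta_t$ and odd $q$ we have
\[
D_q\theta(\lambda^0,\dots,\lambda^m)=-\theta(d_q\lambda^0,\lambda^1,\dots,\lambda^m)+\sqrt2\sum_{j=1}^m\theta(\lambda^0,\dots,\partial_q\lambda^j,\dots,\lambda^m).
\]
\end{thm}

\begin{proof}
The factor $\phi_\gamma$ plays no part. When~\eqref{eq:circ} is evaluated at $yc$ with $y\in M_{t-q}$, the last $q$ rows must lie in a single $X_i$. We may transport $f_i$ by an element of $T_t$ that preserves the order of the rows, and this matches the elements $c$ of $M_{t_i}$ and $M_t$. Hence
\[
D_q(f_0\circ\dots\circ f_m)=\sum_if_0\circ\dots\circ D_qf_i\circ\dots\circ f_m.
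\]
It therefore suffices to prove that $D_q\beta_{i,\nu}=\sqrt2\,\beta_{i,\partial_q\nu}$ and $D_q\alpha_\mu=-\alpha_{d_q\mu}$ for $|\nu|=|\mu|=t\geq q$.

For $h\in H_{t-q}$, the elements $\rho_i(h)$ and $\rho_i(\tau)$ involve disjoint sets of generators. Thus
\[
2^{t/2}\ct(\rho_i(h\tau))=2^{t/2}\,2^{(1-q)/2}\ct(\rho_i(h))=\sqrt2\cdot2^{(t-q)/2}\ct(\rho_i(h)).
\]
The first formula now follows from the ordinary Murnaghan--Nakayama rule $\chi^\nu(\bar h\bar\tau)=\chi^{\partial_q\nu}(\bar h)$ (see~\cite[2.4.7]{JK}).

Both sides of the second formula vanish on odd elements, so let $y\in M_{t-q}$ be even. Extending $\alpha_\mu^\circ$ by zero, we have
\[
\alpha_\mu(yc)=\sum_{g',g''}\alpha^\circ_\mu({}^{g'}y\cdot{}^{g''}c).
\]
Here $g'$ and $g''$ run over chosen lifts of the elements of $C_{p-1}^{t-q}$ and $C_{p-1}^q$, acting on the first $t-q$ and the last $q$ rows. We have ${}^{g''}c\in P_tT_t$ only if $g''$ multiplies all $q$ rows by the same scalar $s$. In that case $g''$ commutes with $\tau$ modulo $z$. It then commutes with $\tau$, since exactly one of $\tau$ and $z\tau$ has odd order. So ${}^{g''}c=u^s\tau$, and by Morris's rule for $T_t$ the summand equals $\eta(u)^s\alpha^\circ_{d_q\mu}({}^{g'}y)$. As $\sum_{s\neq0}\eta(u)^s=-1$, we are done.
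\end{proof}

Thus $D_q$ maps $V(B_t)$ to $V(B_{t-q})$ and $V(b_t)$ to $V(b_{t-q})$. In both cases its adjoint satisfies $D_q^*[x]=[xc]$, directly from the definitions.

\begin{lem}\label{lem:singular}
With $q$ running over the odd integers from $1$ to $t$,
\[
\Lambda_\sing(B_t)=\sum_qD_q^*\Lambda(B_{t-q})\qquad\text{and}\qquad\Lambda_\sing(b_t)=\sum_qD_q^*\Lambda(b_{t-q}).
\]
\end{lem}

\begin{proof}
Every element $xc$ is $p$-singular. We must show, conversely, that a $p$-singular element $y$ with $[y]\neq0$ is conjugate to one of this form. Note that $y$ is even.

If $y\in G_t$, then by Theorem~\ref{thm:schur}(1) it has a cycle of length $pq$ with $q$ odd. By Morris's rule some member of $\mathcal D_t$ has a $pq$-bar, so $q\leq t$, as required.

If $y\in N_t$, write $y=y_0y_1\cdots y_e$, where $y_0\in\tilde S_r$ and the other factors are supported on the cycles of $y$ on the rows. Each $y_i$ is even, for otherwise it would conjugate $y$ to $zy$, forcing $[y]=0$. Also $y_0$ is $p$-regular, because $B_0$ has defect zero. So some $y_i$ with $i\geq1$ is $p$-singular, say on $q$ rows. As $q<p$, the element $y_i^q$ is $p$-singular too, and it therefore acts on each of these rows as a non-trivial translation. Hence $y_i$ is a $pq$-cycle, and $q$ is odd because $y_i$ is even. The non-trivial translations form one class of $C_p\rtimes C_{p-1}$. By the description of conjugacy in wreath products~\cite[4.2.8]{JK}, $y$ is conjugate in $N_t$ to $xc$ for some $x\in N_{t-q}$.
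\end{proof}

\section{The Brou\'e perfect isometry}\label{sec:main}

For $\lambda\in\mathcal D_t$ write $\theta_\lambda=\theta(\lambda^0,\dots,\lambda^m)$, and let $\delta'_\lambda$ be its difference. By Lemma~\ref{lem:quotient} and Theorem~\ref{thm:local}, $\phi_\lambda\mapsto\theta_\lambda$ is a type-preserving bijection $\Phi(B_t)\to\Phi(b_t)$. Define
\[
J_t:V(B_t)\to V(b_t),\qquad\phi_\lambda\mapsto(-1)^{|\lambda^0|}\sg(\lambda)\,\theta_\lambda.
\]

\begin{lem}\label{lem:perfect}
The following functions on $G_w\times N_w$ are perfect:
\begin{enumerate}
\item the function $\hat J_w$;
\item the function $\mu_\lambda(x,y)=\delta_\lambda(x)\delta'_\lambda(y)$, for each $\lambda\in\mathcal D_w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Compare Lemma~\ref{lem:quotient} and~\eqref{eq:globalMN} with Theorem~\ref{thm:MN}. Since $q$ is odd, the factor $(-1)^{|\lambda^0|}$ accounts for the minus sign in that theorem, and we get $D_qJ_t=\pm J_{t-q}D_q$. The maps $J_t$ are isometries, so $J_tD_q^*=\pm D_q^*J_{t-q}$.

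We show by induction on $t$ that $J_t\Lambda(B_t)=\Lambda(b_t)$ and that $\hat J_t$ is perfect. By Lemma~\ref{lem:singular} and the inductive hypothesis,
\[
J_t\Lambda_\sing(B_t)=\sum_qD_q^*J_{t-q}\Lambda(B_{t-q})=\sum_qD_q^*\Lambda(b_{t-q})=\Lambda_\sing(b_t),
\]
the sums being empty when $t=0$. Lemma~\ref{lem:criterion} now gives both assertions.

(2) Suppose that $\mu_\lambda(x,y)\neq0$ and put $l=l(\lambda^0)$. Since $w<p$, the $p$-part of $\prod_i\lambda_i$ is $p^l$. By Theorem~\ref{thm:schur}(2), $x$ has cycle type $\lambda$ and $\delta_\lambda(x)\in(\sqrt p)^l\R$. So $|C_{G_w}(x)|_p=p^l$, and $x$ is $p$-regular if and only if $l=0$. Lemma~\ref{lem:gauss} makes the same three statements about $\delta'_\lambda$ and $y$. In particular $\mu_\lambda(x,y)\in p^l\R$, and both conditions hold.
\end{proof}

The same number of irreducible characters, one or two, belong to $\phi_\lambda$ and to $\theta_\lambda$, because these have the same type. Match them in any way and attach the sign $(-1)^{|\lambda^0|}\sg(\lambda)$. This defines an isometry $I:\mathbb ZB_w\to\mathbb Zb_w$. Since $w>0$, both $G_w$ and $N_w$ contain odd elements. So we can do the same with the irreducible constituents of the restrictions to the even subgroups, and we obtain an isometry $I^+:\mathbb ZB_w^+\to\mathbb Zb_w^+$.

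\begin{thm}\label{thm:spin}
For $0<w<p$, and for every choice of the matchings, $I$ and $I^+$ are Brou\'e perfect isometries.
\end{thm}

\begin{proof}
Apply the identity $aa'+bb'=\frac12(a+b)(a'+b')+\frac12(a-b)(a'-b')$ to each matched pair of characters. This gives
\[
\hat I=\hat J_w+\frac12\sum_{\type(\lambda)=1}\pm\mu_\lambda
\qquad\text{and}\qquad
\widehat{I^+}=\frac12\hat J_w+\frac12\sum_{\type(\lambda)=0}\pm\mu_\lambda,
\]
the second equation holding on $G_w^+\times N_w^+$. Passing to the even subgroups does not change the $p$-parts of centraliser orders. As $2$ is a unit in $\R$, Lemma~\ref{lem:perfect} shows that both functions are perfect.
\end{proof}

We can now prove Theorem~\ref{thm:main}, whose statement we recall.

\begin{thm*}
For every odd prime $p$ and every $n\geq1$, each $p$-block of $\tilde S_n$ or $\tilde A_n$ whose defect groups are abelian is Brou\'e perfectly isometric to its Brauer correspondent.
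\end{thm*}

\begin{proof}
A block of defect zero is its own Brauer correspondent. By Theorem~\ref{thm:blocks}, a spin block of positive defect is $B_w$ or $B_w^+$ for some $\gamma$ and some $w>0$, with Brauer correspondent $b_w$ or $b_w^+$. If $w\geq p$, its defect group contains the non-abelian group $C_p\wr C_p$. So $w<p$, and Theorem~\ref{thm:spin} applies.

Any other block is inflated from a block of $S_n$ or $A_n$ with isomorphic defect groups, and its Brauer correspondent is inflated from the Brauer correspondent of that block. The theorem holds for blocks of $S_n$ by~\cite{Rou} and for blocks of $A_n$ by~\cite{FH}. Inflation preserves perfection, because $z$ is central of order prime to $p$.
\end{proof}

\end{document}
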